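\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{remark}[Def]{Remark}

\def\cl{\operatorname{cl}}
\def\scl{\operatorname{scl}}
\def\tw{\operatorname{tw}}
\def\area{\operatorname{area}}
\def\M{\mathcal{M}}
\def\Hy{\mathcal{H}}
\def\F{\mathcal{F}}

\begin{document}

\title[The order of stable commutator length of Dehn twists]
{On the order of magnitude of stable commutator length of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable commutator length of every Dehn twist on a closed surface up to a universal factor.
For a curve cutting off genus $h\le g/2$ from a surface of genus $g$, it lies between $h/(504g)$ and $32h/g$, both in the mapping class group and in the hyperelliptic mapping class group.
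In particular, it does not tend to zero uniformly as $g$ grows.
The lower bound comes from extending the fractional Dehn twist coefficient of a subsurface to a homogeneous quasimorphism on the whole mapping class group, with defect of the optimal order $g/h$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with how the stable commutator length of a Dehn twist depends on the curve and on the surface.
For an element $f$ of the commutator subgroup of a group $G$, write $\cl_G(f)$ for the minimal length of an expression of $f$ as a product of commutators.
The stable commutator length $\scl_G(f)$ is the growth rate $\lim\cl_G(f^n)/n$.

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, let $\M_g$ be its mapping class group, and let $\Hy_g\subset\M_g$ be the centralizer of a hyperelliptic involution $\iota$.
By a curve we mean an essential simple closed curve up to isotopy, and $t_\alpha$ is the right-handed Dehn twist about a curve $\alpha$.
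A curve has \emph{type} $0$ if it is nonseparating, and \emph{type} $h$, where $1\le h\le g/2$, if it bounds a subsurface of genus $h$.
We fix an $\iota$-invariant nonseparating curve $s_0$, and nested $\iota$-invariant subsurfaces $W_1\subset\dots\subset W_{g-1}$ such that $W_h$ has genus $h$ and connected boundary $s_h$.

The study of $\cl(t_\alpha^n)$ goes back to questions of Mess \cite[Problem 2.13]{Kirby}.
Using Seiberg--Witten theory, Endo--Kotschick \cite{EK} and Korkmaz \cite{Korkmaz} obtained the bound $\scl_{\M_g}(t_\alpha)\ge1/(18g-6)$ for every curve $\alpha$.
Kotschick \cite{Kotschick} showed that $\scl_{\M_g}(t_{s_h})=O(1/g)$ when $h$ is fixed.
For nonseparating curves, Calegari, Monden and Sato \cite{CMS} proved
\begin{equation}\label{eq:CMS}
\scl_{\M_g}(t_{s_0})\le\scl_{\Hy_g}(t_{s_0})\le\frac{1}{2(2g+3+1/g)},
\end{equation}
so the order of magnitude is $1/g$ in that case.

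For separating curves the known bounds are much further apart.
In $\M_g$, Monden \cite{Monden18} gave the upper bound $1/(2\lfloor g/h\rfloor)$ for $h\ge2$, which exceeds the gauge-theoretic lower bound by a factor of order $h$.
In $\Hy_g$, the Meyer function gives the lower bound $h(g-h)/(g(2g+1))$ (see \cite{Monden12,CMS}), while the relations used by Monden--Yoshihara \cite{MY} give an upper bound of order $h^2/g$ when $h$ divides $g$.
Thus for $h=g/2$ these results do not decide whether $\scl_{\M_g}(t_{s_h})$ tends to zero, or whether $\scl_{\Hy_g}(t_{s_h})$ tends to infinity.
Our main theorem closes both gaps.

\begin{theorem}\label{thm:main}
For all $g\ge2$ and $1\le h\le g/2$,
\[
\frac{1}{504}\cdot\frac hg\ \le\ \scl_{\M_g}(t_{s_h})\ \le\ \scl_{\Hy_g}(t_{s_h})\ \le\ 32\cdot\frac hg.
\]
\end{theorem}

The lower bound is larger than $1/(18g-6)$ for every $h\ge15$.
We have not optimized the constants, and we do not determine the exact values.

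In Sections~\ref{section:counting} and~\ref{section:quasi}, we construct the quasimorphisms which give the lower bound.
Let $\M_h^1\subset\M_g$ be the group of mapping classes supported in $W_h$.
It carries a standard homogeneous quasimorphism, the fractional Dehn twist coefficient $\tw$, with $\tw(t_{s_h})=1$.

\begin{theorem}\label{thm:quasi}
For $1\le h\le g/2$, there is a homogeneous quasimorphism $\phi_h:\M_g\to\mathbb{R}$ with the following properties.
\begin{enumerate}
\def\theenumi{\roman{enumi}}
\item $\phi_h(t_\alpha)=1$ if $\alpha$ has type $h$, and $\phi_h(t_\alpha)=0$ for every other curve $\alpha$.
\item The restriction of $\phi_h$ to $\M_h^1$ is $\tw$.
\item The defect satisfies
\[
D(\phi_h)\le 252\,\frac{g-1}{2h-1}.
\]
\end{enumerate}
\end{theorem}

By the upper bound in Theorem~\ref{thm:main}, any homogeneous quasimorphism taking the value $1$ on $t_{s_h}$ has defect at least $g/(64h)$.
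So (iii) is optimal up to a universal factor.
Property (ii) gives estimates for many elements other than twists.

\begin{cor}\label{cor:stable}
For $f\in\M_h^1$ and $g\ge2h$,
\[
\scl_{\M_g}(f)\ge\frac{2h-1}{504(g-1)}\,|\tw(f)|.
\]
If $f$ is fixed and $\tw(f)\ne0$, then $\scl_{\M_g}(f)$ has exact order $1/g$ as $g\to\infty$.
\end{cor}

Property (i) gives a Szpiro inequality for each type of vanishing cycle.

\begin{cor}\label{cor:Szpiro}
Consider a possibly achiral Lefschetz fibration of genus $g$ over a closed surface of genus $b$, with $k$ singular fibers, each of which may contain several critical points.
Let $n_h$ be the number of vanishing cycles of type $h\ge1$, counted with signs. Then
\[
|n_h|\le252\,\frac{g-1}{2h-1}\,\max\{0,\,2b-2+k\}.
\]
\end{cor}

For holomorphic fibrations, a bound of this order follows from the inequalities of Moriwaki \cite{Moriwaki} and Arakelov.
For symplectic ones, Braungardt--Kotschick \cite{BK} bounded the total number of critical points, which does not give the factor $1/h$.

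The construction also gives bounds independent of both $g$ and $h$.

\begin{theorem}\label{thm:uniform}
\
\begin{enumerate}
\def\theenumi{\roman{enumi}}
\item If $g$ is even, then $\scl_{\M_g}(t_{s_{g/2}})\ge1/252$.
\item Let $g\ge3$, and let $G$ be the Torelli group or the level $d$ subgroup of $\M_g$, where $d\ge2$.
Then $1/252\le\scl_G(t_\alpha)\le1/2$ for every separating curve $\alpha$.
\end{enumerate}
\end{theorem}

Our quasimorphisms are counting functions in the sense of Brooks \cite{Brooks}.
What they count is twisting about curves, measured by the annular projections of Masur--Minsky \cite{MM}.
Bestvina, Bromberg and Fujiwara \cite{BBF} used subsurface projections to decide which mapping classes have positive stable commutator length.
They work in a finite index subgroup in which each orbit of curves is pairwise intersecting, and their constants depend on the surface.
Section~\ref{section:counting} is an elementary version, with explicit constants, of counting in such a family.
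Its formulation by nested partitions is modeled on the half-spaces of \cite{FFT} and the curtains of \cite{PSZ}.

The difficulty is that curves of type $h$ can be disjoint, and that we can afford to lose only a factor of order $g/h$ on this account.
We use the $4g-4$ complementary triangles of a maximal lamination to cover these curves $4h-2$ times by $4g-4$ pairwise intersecting families.
This is a coloring of Kneser type, as in the work of Gaster, Greene and Vlamis \cite{GGV} on the chromatic number of the separating curve graph.
It is not invariant under $\M_g$.
The main point, Lemma~\ref{lem:matching}, is that the triangles of any two laminations can be matched so that the two colorings agree on all curves about which the laminations are twisted relative to each other.
These are the only curves that are counted.

In Section~\ref{section:upper}, we obtain the upper bound by using disjoint lantern relations of many sizes at once.

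\begin{theorem}\label{thm:upper}
For $1\le h\le g/2$,
\[
\scl_{\Hy_g}(t_{s_h})\le\frac{21(2h+1)}{2g+2}.
\]
\end{theorem}

Theorem~\ref{thm:main} follows from Corollary~\ref{cor:stable}, Theorem~\ref{thm:upper} and the inclusion $\Hy_g\subset\M_g$.

\section{Preliminaries}

\subsection{Quasimorphisms}
A function $\phi:G\to\mathbb{R}$ is a \emph{quasimorphism} if its \emph{defect}
\[
D(\phi)=\sup_{u,v\in G}|\phi(uv)-\phi(u)-\phi(v)|
\]
is finite.
It is \emph{homogeneous} if it restricts to a homomorphism on each cyclic subgroup.
As usual, we put $\scl_G(f)=\scl_G(f^n)/n$ if $f^n\in[G,G]$ with $n>0$, and $\scl_G(f)=\infty$ if there is no such $n$.
The next two statements can be found in \cite[Chapter 2]{Calegari}.

\begin{lemma}\label{lem:qm}
\
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item For a quasimorphism $\psi$, the function $\bar\psi(f)=\lim\psi(f^n)/n$ is a homogeneous quasimorphism. It satisfies $|\bar\psi-\psi|\le D(\psi)$ and $D(\bar\psi)\le2D(\psi)$.
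\item A homogeneous quasimorphism $\phi$ is a class function, is additive on commuting elements, and satisfies $|\phi([u,v])|\le D(\phi)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Bavard \cite{Bavard}]\label{thm:Bavard}
If $\scl_G(f)$ is finite, it is the least constant $s\ge0$ such that $|\phi(f)|\le2sD(\phi)$ for all homogeneous quasimorphisms $\phi$ on $G$.
\end{theorem}

\subsection{Mapping class groups}\label{section:mcg}
Our reference is \cite{FM}.
The groups $\M_g$ and $\Hy_g$ have finite abelianization, so $\scl$ is finite on them.

Let $\M_0^m$ be the mapping class group of a sphere with $m$ marked points, which may be permuted.
For $0\le k\le m$, let $T_k$ be the twist about the boundary of a disk containing $k$ marked points.
It is well defined up to conjugacy and is conjugate to $T_{m-k}$. We have $T_0=T_1=1$.
By the Birman--Hilden theorem, $\Hy_g/\langle\iota\rangle\cong\M_0^{2g+2}$, where $t_{s_0}^2$ maps to $T_2$ and $t_{s_h}$ maps to $T_{2h+1}^2$ for $h\ge1$.
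Since $\iota$ is central and has finite order, every homogeneous quasimorphism on $\Hy_g$ descends to $\M_0^{2g+2}$ with the same defect.

We will use the lantern relation.
A four-holed sphere with boundary curves $\delta_1,\dots,\delta_4$ contains curves $\gamma_1,\gamma_2,\gamma_3$, realizing the three divisions of the boundary into two pairs, such that
\begin{equation}\label{eq:lantern}
t_{\gamma_1}t_{\gamma_2}t_{\gamma_3}=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}.
\end{equation}

\subsection{Geodesic laminations}
Fix a hyperbolic metric on $\Sigma_g$, with universal cover $\mathbb{H}^2$ and circle at infinity $S^1$.
Curves are represented by geodesics, and a \emph{lift} of a curve is a component of its preimage.
Two lifts of closed geodesics with a common endpoint coincide.
Lifts of homeomorphisms of $\Sigma_g$ extend to $S^1$, and in this way $\M_g$ acts on geodesic laminations (see \cite{CB}).
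We write $\tilde x$ for the preimage of a lamination $x$.

Let $X$ be the set of maximal geodesic laminations which contain a pants decomposition consisting of nonseparating curves.
This is a nonempty $\M_g$-invariant set.
Besides its $3g-3$ closed leaves, a lamination $x\in X$ has finitely many isolated leaves.
Their ends spiral to closed leaves, and they accumulate on both sides of each closed leaf.
The complement of $x$ consists of $4g-4$ ideal triangles, the set of which we denote by $\mathcal{T}(x)$.
Each vertex of a triangle of $\tilde x$ is an endpoint of a lift of a closed leaf, and each side is an isolated leaf.
Note that every separating curve crosses a closed leaf of every $x\in X$.

\section{Counting twists about pairwise intersecting curves}\label{section:counting}

\subsection{Twisting coordinates}
Let $\alpha$ be a separating curve and $\tilde\alpha$ an oriented lift.
Let $A$ be the generator of the stabilizer of $\tilde\alpha$ in $\pi_1(\Sigma_g)$ which translates forward.
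Denote by $L$ and $R$ the open arcs of $S^1$ to the left and to the right of $\tilde\alpha$.

\begin{Def}
A \emph{chart} $\theta$ of $\alpha$ is given by such a lift and homeomorphisms $l:L\to\mathbb{R}$ and $r:R\to\mathbb{R}$ which conjugate $A$ to the translation by $1$.
The \emph{slope} of the geodesic $\ell$ with endpoints $\xi\in L$ and $\eta\in R$ is $\theta(\ell)=l(\xi)-r(\eta)$.
\end{Def}

If $\ell'$ has endpoints $\xi'\in L$ and $\eta'\in R$, then $\ell$ crosses $A^j\ell'$ exactly when $j$ lies strictly between $l(\xi)-l(\xi')$ and $r(\eta)-r(\eta')$.
Hence, for a positive integer $k$,
\begin{equation}\label{eq:cross}
|\theta(\ell)-\theta(\ell')|>k\ \Longrightarrow\ \text{$\ell$ crosses $A^j\ell'$ for $k$ consecutive integers $j$.}
\end{equation}
Let $x$ be a lamination, possibly a single curve, which crosses $\alpha$.
Let $I_\theta(x)$ be the smallest closed interval containing the slopes of all leaves of $\tilde x$ which cross $\tilde\alpha$.
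By \eqref{eq:cross}, it has length at most $1$.
We denote its midpoint by $\theta(x)$.

A deck transformation moves a chart to any other lift of $\alpha$ without changing $I_\theta$.
We can also reverse the orientation of $\tilde\alpha$ and replace $(l,r)$ by $(-r,-l)$ without changing any slope.
A mapping class $f$ carries a chart $\theta$ of $\alpha$ to a chart $f\theta$ of $f(\alpha)$ with $(f\theta)(fx)=\theta(x)$.

Suppose that $f$ is represented by a homeomorphism fixing $\alpha$ pointwise.
Its lift fixing $\tilde\alpha$ pointwise commutes with $A$, and so acts on $L$ and $R$ with translation numbers $\tau_L$ and $\tau_R$.
Put $\tw_\alpha(f)=\tau_L-\tau_R$.
If the homeomorphism is the identity on an essential nonannular subsurface adjacent to $\alpha$ on the left, then the lift fixes a point of $L$ and $\tau_L=0$. The same holds on the right.
It follows that $\tw_\alpha(t_\alpha^k)=k$.
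It also follows that $\tw_\alpha(f)=0$ if $f$ is supported in an essential subsurface which is disjoint from $\alpha$ and has no boundary curve parallel to $\alpha$.
The function $\tw=\tw_{s_h}$ on $\M_h^1$ is the fractional Dehn twist coefficient (see \cite{IK}).
It is homogeneous and satisfies $\tw(t_{s_h}^kf)=k+\tw(f)$.

\begin{lemma}\label{lem:chart}
Let $\theta$ and $\theta'$ be charts of $\alpha$, and let $x$ and $y$ be laminations crossing $\alpha$.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item The numbers $\theta(y)-\theta(x)$ and $\theta'(y)-\theta'(x)$ differ by at most $2$.
\item If $f$ fixes $\alpha$ pointwise, then $|\theta(fx)-\theta(x)-\tw_\alpha(f)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a homeomorphism of $\mathbb{R}$ commuting with the translation by $1$.
The values of $u(s)-s$ lie in an interval of length $1$ which contains the translation number of $u$.
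For (a), base both charts at the same oriented lift, and apply this to $l'l^{-1}$ and $r'r^{-1}$.
The values of $\theta'-\theta$ on geodesics then lie in an interval of length $2$, and its values on laminations lie in the same interval.
For (b), apply it to the actions of the lift of $f$ on $L$ and $R$.
\end{proof}

The next lemma is a form of Behrstock's inequality \cite{Behrstock}.
That this inequality holds with a constant independent of the surface is due to Leininger (see \cite{Mangahas}).

\begin{lemma}\label{lem:Behrstock}
Let $\theta$ and $\theta'$ be charts of crossing curves $\alpha$ and $\beta$, and let $x\in X$.
If $|\theta(x)-\theta(\beta)|>3$, then $|\theta'(x)-\theta'(\alpha)|\le3$.
\end{lemma}

\begin{proof}
There are a leaf $\ell$ of $\tilde x$ and a lift of $\beta$ whose slopes in $\theta$ differ by more than $3$.
By \eqref{eq:cross}, we can choose a lift $\tilde\beta$ so that both $\ell$ and $\tilde\alpha$ cross $A^{-1}\tilde\beta$, $\tilde\beta$ and $A\tilde\beta$.
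Base $\theta'$ at $\tilde\beta$.
Let $U_\pm$ be the arc of $S^1$ cut off by $A^{\pm1}\tilde\beta$ on the side away from $\tilde\beta$.
These arcs lie on opposite sides of $\tilde\beta$, and each contains an endpoint of $\ell$ and an endpoint of $\tilde\alpha$.
Each has length at most $1$ in the coordinates of $\theta'$.
Otherwise $A^{\pm1}\tilde\beta$ would cross its image under a generator of the stabilizer of $\tilde\beta$, whereas $\beta$ is simple.
Hence $|\theta'(\ell)-\theta'(\tilde\alpha)|\le2$.
Passing to the midpoints of $I_{\theta'}(x)$ and $I_{\theta'}(\alpha)$ adds at most $1$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $x\in X$ and let $\gamma$ be a curve.
Only finitely many separating curves $\alpha$ crossing $\gamma$ have a chart $\theta$ with $|\theta(x)-\theta(\gamma)|>7/2$.
\end{lemma}

\begin{proof}
Consider the lifts of $\gamma$ and of the closed leaves of $x$.
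Two distinct such lifts can stay within distance $2$ of each other only for a bounded length.
If a geodesic projects orthogonally onto an interval $J$ of another geodesic, then it passes within distance $1$ of each point of $J$ whose distance from the ends of $J$ is at least $1$.
So there is a constant $C$ such that the projections of two distinct such lifts to any geodesic overlap in length at most $C$.

Let $\alpha$ and $\theta$ be as in the statement, and let $\rho$ be the length of $\alpha$.
Choose a lift $\ell$ of a closed leaf of $x$ which crosses $\tilde\alpha$.
Its slope is within $1/2$ of $\theta(x)$, so it differs by more than $3$ from the slope of some lift of $\gamma$.
By \eqref{eq:cross}, $\ell$ crosses $A^{-1}\tilde\gamma$, $\tilde\gamma$ and $A\tilde\gamma$ for some lift $\tilde\gamma$ crossing $\tilde\alpha$.

Let $(p,q)$ and $(p',q')$ be the projections of $\ell$ and $\tilde\gamma$ to $\tilde\alpha$, parametrized by length.
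The crossings give $q-p'\ge\rho$ and $q'-p\ge\rho$.
Comparing $\ell$ with $A\ell$, and $\tilde\gamma$ with $A\tilde\gamma$, shows that both intervals have length at most $\rho+C$.
The sum of their lengths is at least $2\rho$, so both have length at least $\rho-C$.
Their overlap therefore has length
\[
\min\{q-p,\ q'-p',\ q-p',\ q'-p\}\ge\rho-C.
\]
Hence $\rho\le2C$, which leaves finitely many possibilities for $\alpha$.
\end{proof}

\subsection{Chains of charts}
A chart $\theta$ divides $X$ into the three sets
\[
\theta^-=\{\theta<0\},\qquad\theta^0=\{0\le\theta<7\},\qquad\theta^+=\{\theta\ge7\}.
\]
For charts of possibly different curves, write $\theta\prec\theta'$ if $X\setminus\theta^+\subset\theta'^-$.
This relation is transitive, and it implies that $\theta^0$ and $\theta'^0$ are disjoint.
For example, $\theta\prec\theta-7$.

\begin{Def}
Let $U,V\subset X$ be nonempty.
A \emph{chain from $U$ to $V$} is a sequence of charts $\theta_1\prec\dots\prec\theta_n$, where $n\ge0$, such that $U\subset\theta_i^-$ and $V\subset\theta_i^+$ for all $i$.
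For a set $\F$ of separating curves, $n_\F(U,V)$ is the maximal length of such a chain consisting of charts of curves in $\F$.
\end{Def}

Every chart in a chain from $x$ to $y$ satisfies $\theta(y)-\theta(x)>7$.
The maximum in the definition exists by part (b) of the next lemma.

\begin{lemma}\label{lem:length}
Let $x,y\in X$.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item If $|\theta(y)-\theta(x)|\le d$ for all charts of $\alpha$, then a chain from $x$ to $y$ contains at most $d+4$ charts of $\alpha$.
\item The lengths of the chains from $x$ to $y$ are bounded.
\item For each curve $\gamma$ there is a constant $C=C(x,\gamma)$ such that, whenever $f(\gamma)=\gamma$, a chain from $x$ to $fx$ or from $fx$ to $x$ contains at most $C$ charts of curves crossing $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\theta$ be a chart of $\alpha$ in the chain.
By Lemma~\ref{lem:chart} (b), the sequence $\theta(t_\alpha^jx)$, $j\in\mathbb{Z}$, runs from $-\infty$ to $\infty$ in steps of size at most $3$.
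Thus $t_\alpha^jx\in\theta^0$ for some $j$.
For this $j$ we have $0<\theta(t_\alpha^jx)-\theta(x)<d$, and so $-2<j<d+2$.
Different members of the chain give different integers $j$, since their sets $\theta^0$ are disjoint.

(b) The curve of a chart $\theta$ in the chain crosses some closed leaf $\gamma$ of $y$, and $|\theta(\gamma)-\theta(y)|\le1/2$.
By Lemma~\ref{lem:finite}, only finitely many curves can occur.
Apply (a) and Lemma~\ref{lem:chart} (a) to each of them.

(c) Let $E$ be the finite set of curves in Lemma~\ref{lem:finite}.
By Lemma~\ref{lem:chart} (a), there is a constant $d$ such that $|\theta(x)-\theta(\gamma)|\le d$ for all charts of all separating curves crossing $\gamma$.
Since $f(\gamma)=\gamma$, the same bound holds for $|\theta(fx)-\theta(\gamma)|$.
If $\theta$ occurs in the chain, one of these two numbers exceeds $7/2$, so its curve lies in $E\cup f(E)$.
By (a), we can take $C=2|E|(2d+4)$.
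\end{proof}

We call $\F$ an \emph{intersecting family} if any two distinct curves in $\F$ cross.
For such a family, $n_\F$ behaves like a distance in a tree, with a universal error.

\begin{lemma}\label{lem:tripod}
Let $\F$ be an intersecting family. For all $x,y,z\in X$,
\[
-2\le n_\F(x,y)-n_\F(x,\{y,z\})-n_\F(\{x,z\},y)\le1.
\]
\end{lemma}

\begin{proof}
In a chain from $x$ to $y$, at most one chart has $z\in\theta^0$.
Those with $z\in\theta^+$ form a chain from $x$ to $\{y,z\}$, and those with $z\in\theta^-$ form a chain from $\{x,z\}$ to $y$.
This proves the upper bound.

For the lower bound, we first claim that for charts $\theta,\theta'$ of curves $\alpha,\beta\in\F$, one of the four sets $\theta^\pm\cap\theta'^\pm$ is empty.
If $\alpha=\beta$, then $\theta^-\cap\theta'^+$ and $\theta^+\cap\theta'^-$ cannot both be nonempty, by Lemma~\ref{lem:chart} (a).
If $\alpha$ crosses $\beta$, then $|\theta-\theta(\beta)|>3$ on one of the sets $\theta^\pm$, and $|\theta'-\theta'(\alpha)|>3$ on one of the sets $\theta'^\pm$.
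These two sets are disjoint by Lemma~\ref{lem:Behrstock}, which proves the claim.

Take longest chains $\theta_1\prec\dots\prec\theta_p$ from $x$ to $\{y,z\}$ and $\eta_1\prec\dots\prec\eta_q$ from $\{x,z\}$ to $y$, with curves in $\F$.
Each is a chain from $x$ to $y$, so we may assume $p,q\ge2$.
We have
\[
x\in\theta_p^-\cap\eta_1^-,\qquad y\in\theta_p^+\cap\eta_1^+,\qquad z\in\theta_p^+\cap\eta_1^-.
\]
By the claim, $\theta_p^-\cap\eta_1^+$ is empty. Hence
\[
X\setminus\theta_{p-1}^+\subset\theta_p^-\subset X\setminus\eta_1^+\subset\eta_2^-.
\]
So $\theta_1\prec\dots\prec\theta_{p-1}\prec\eta_2\prec\dots\prec\eta_q$ is a chain from $x$ to $y$ of length $p+q-2$.
\end{proof}

\begin{lemma}\label{lem:values}
Let $\F$ be a set of curves of type $h\ge1$, let $x\in X$, and put
\[
\psi_\F(f)=n_\F(x,fx)-n_\F(fx,x).
\]
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item If $\gamma\notin\F$, then $\psi_\F(t_\gamma^k)$ is bounded in $k$.
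\item If $\gamma\in\F$, then $\psi_\F(t_\gamma^k)-k/7$ is bounded below for $k\ge0$.
\item $\psi_\F$ is bounded on $\{f\in\M_h^1:|\tw(f)|\le1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (c), put $\gamma=s_h$.
In all three cases, curves crossing $\gamma$ contribute boundedly many charts to a chain, by Lemma~\ref{lem:length} (c).
Let $\alpha\in\F$ be disjoint from $\gamma$ and different from it.
In case (c), $\alpha$ lies outside $W_h$, because the separating curves inside $W_h$ have smaller type.
So in all cases $\tw_\alpha$ vanishes on the mapping classes in question, and $\alpha$ contributes no chart by Lemma~\ref{lem:chart} (b).
This proves (a).

By the same lemma, $\gamma$ contributes no chart in case (c), and no chart to a chain from $t_\gamma^kx$ to $x$ in case (b).
Finally, in case (b) choose a chart $\theta$ of $\gamma$ with $\theta(x)=-1$.
Then $\theta(t_\gamma^kx)\ge k-3$, and the charts $\theta-7i$ with $0\le i<\lfloor(k-3)/7\rfloor$ form a chain from $x$ to $t_\gamma^kx$.
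\end{proof}

\section{The quasimorphisms $\phi_h$}\label{section:quasi}
In Section~\ref{section:triangles} we attach an intersecting family to each triangle of a lamination, and in Section~\ref{section:matching} we compare the families of two laminations.
Theorems~\ref{thm:quasi} and~\ref{thm:uniform} are proved after that.

\subsection{Triangles and separating curves}\label{section:triangles}
Let $x\in X$, let $\Delta$ be a triangle of $\tilde x$, and let $\alpha$ be a separating curve.
No lift of $\alpha$ ends at a vertex of $\Delta$, since $\alpha$ is not a leaf of $x$.
The lifts meeting $\Delta$ are disjoint and locally finite, and each cuts off one vertex.
So exactly one of the pieces into which they cut $\Delta$ meets all three sides.
We call it the \emph{central piece}.
For every lift of $\alpha$, the central piece lies on the side containing at least two vertices of $\Delta$.

We say that a triangle in $\mathcal{T}(x)$ \emph{belongs to} the component of $\Sigma_g\setminus\alpha$ containing its central piece.
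By the description in terms of vertices, this notion is preserved by mapping classes.
Fix $h$ with $1\le h\le g/2$.
For $\Delta\in\mathcal{T}(x)$, let $\F(\Delta)$ be the set of curves which bound a subsurface of genus $h$ to which $\Delta$ belongs.

\begin{lemma}\label{lem:color}
\
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item If two distinct disjoint curves bound subsurfaces $W$ and $W'$ of genus $h$, then $W\cap W'=\emptyset$.
\item $\F(\Delta)$ is an intersecting family.
\item If $W$ has genus $h$ and connected boundary, exactly $4h-2$ triangles of $x$ belong to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, either one of $W$ and $W'$ contains the other, or $W'$ contains the complement of $W$.
Since $h\le g-h$, in both cases the region between the curves has genus zero, and the curves are isotopic.

(b) Let $W$ and $W'$ be as in (a).
When $\Delta$ is cut along both boundary curves, there is again a central piece, and it is contained in the central pieces for the two curves separately.
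So $\Delta$ cannot belong to both $W$ and $W'$.

(c) Put $\alpha=\partial W$.
Each component $Q$ of $W\setminus x$ is a piece of a triangle, and hence a geodesic polygon, possibly with ideal vertices.
Define
\[
e(Q)=\area(Q)+\sum_{v}\Bigl(\text{angle at }v-\frac\pi2\Bigr),
\]
where $v$ runs over the finite vertices.
If $Q$ has $n$ vertices, of which $k$ are finite, then $e(Q)=(n-2)\pi-k\pi/2$ by the Gauss--Bonnet formula.
A central piece has $(n,k)=(3+j,2j)$ with $0\le j\le3$, and so $e(Q)=\pi$.
Any other piece has $(n,k)=(4,4)$ or $(3,2)$, and so $e(Q)=0$.

Orient $\alpha$. For $p\in\alpha\cap x$, let $\omega(p)\in(0,\pi)$ be the angle between $\alpha$ and the leaf entering $W$ at $p$.
A component $(p,q)$ of $\alpha\setminus x$ is a side of exactly one $Q$, and its two ends contribute $\omega(p)-\omega(q)$ to $e(Q)$.
As the leaves are disjoint geodesics, $\omega$ is Lipschitz. Its domain $\alpha\cap x$ is compact and countable.
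Extending $\omega$ linearly over the gaps and integrating its derivative around $\alpha$, we see that these contributions are absolutely summable with sum zero.
Therefore
\[
\sum_Qe(Q)=\area(W)=(4h-2)\pi.\qedhere
\]
\end{proof}

\subsection{Matching the triangles of two laminations}\label{section:matching}
The model for the next lemma is a generic quadratic differential.
Each of its zeros determines a triangle of the horizontal lamination and a triangle of the vertical one, and their vertices alternate on $S^1$.
We find such pairs directly, by an argument of Sperner type.

\begin{lemma}\label{lem:Sperner}
Let $x,y\in X$, and let $\Delta$ be a triangle of $\tilde x$ with vertices $a_1,a_2,a_3$ in counterclockwise order.
There is a unique triangle of $\tilde y$ with one vertex in each of the arcs $J_i=[a_i,a_{i+1})$, $i\in\mathbb{Z}/3\mathbb{Z}$.
The same holds for the arcs $(a_i,a_{i+1}]$.
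\end{lemma}

\begin{proof}
The two assertions are mirror images, and we prove the first.
Suppose that $\Delta'$ has vertices $b_i\in J_i$.
Any other triangle of $\tilde y$ has all its vertices in one of the arcs $[b_i,b_{i+1}]$, which misses $J_{i+2}$.
This proves uniqueness.

Let $\ell$ be a leaf of $\tilde y$.
Some $J_k$ contains neither endpoint of $\ell$.
Of the two closed arcs bounded by these endpoints, one is disjoint from $J_k$.
The other contains $J_k$ in its interior, and therefore meets all three $J_i$.
Call the first arc \emph{small}, and let $U_\ell$ be the open half-plane between it and $\ell$.
Then $U_\ell$ is disjoint from the side $a_ka_{k+1}$ of $\Delta$.
Any two half-planes $U_\ell$ and $U_{\ell'}$ are nested or disjoint.
Otherwise the small arc of $\ell$ would contain the arc of $\ell'$ which meets all three $J_i$.

Let $K$ be a compact connected set meeting all three sides of $\Delta$.
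If the half-planes $U_\ell$ covered $K$, then finitely many pairwise disjoint ones would cover it, and so a single one would contain it.
This is impossible, so there is a point $p$ lying in no $U_\ell$.

Suppose that $p$ lies on a lift $\ell$ of a closed leaf of $y$.
Take leaves $\ell_n$ converging monotonically to $\ell$ from the side opposite to $U_\ell$.
Since $p\notin U_{\ell_n}$, the half-planes $U_{\ell_n}$ increase to the open half-plane opposite to $U_\ell$, which is therefore also disjoint from a side of $\Delta$.
Thus both closed half-planes bounded by $\ell$ contain a side of $\Delta$.
A common vertex of these sides is an endpoint of $\ell$.
It is also an endpoint of a lift of a closed leaf of $x$, and so $\ell$ is this lift.
But then all three sides of $\Delta$ lie in one open half-plane bounded by $\ell$, a contradiction.

Hence $p$ lies either in the interior of a triangle $\Delta'$ of $\tilde y$, or on an isolated leaf $\ell$.
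In the second case, let $\Delta'$ be the triangle adjacent to $\ell$ outside $U_\ell$.
In both cases the three arcs between consecutive vertices of $\Delta'$ are small.
So no $J_k$ lies in the interior of one of them, and every $J_k$ contains a vertex of $\Delta'$.
\end{proof}

\begin{lemma}\label{lem:matching}
For $x,y\in X$, there is a bijection $\mathcal{T}(x)\to\mathcal{T}(y)$, $\Delta\mapsto\Delta'$, with the following property.
If a separating curve $\alpha$ has a chart with $|\theta(x)-\theta(y)|>1$, then $\Delta$ and $\Delta'$ belong to the same side of $\alpha$ for every $\Delta$.
\end{lemma}

\begin{proof}
Match a triangle $(a_1,a_2,a_3)$ of $\tilde x$ with a triangle $(b_1,b_2,b_3)$ of $\tilde y$ if
\[
a_1\le b_1<a_2\le b_2<a_3\le b_3<a_1
\]
in cyclic order.
By the two assertions of Lemma~\ref{lem:Sperner}, this is a bijection.
It commutes with deck transformations, and so it descends to $\Sigma_g$.

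Let $\tilde\alpha$ be any lift of $\alpha$, and base $\theta$ at it.
It suffices to show that the side of $\tilde\alpha$ containing at least two of the $a_i$ also contains at least two of the $b_i$.
Each side contains a consecutive part of the cyclic sequence $a_1,b_1,a_2,b_2,a_3,b_3$.
So if the assertion fails, then after a cyclic renumbering one side contains $a_1,b_1,a_2$ and the other contains $b_2,a_3,b_3$.
Consider the geodesic $b_1a_3$.
Its slope lies between the slopes of the leaves $a_1a_3$ and $a_2a_3$ of $\tilde x$.
It also lies between the slopes of the leaves $b_1b_2$ and $b_1b_3$ of $\tilde y$.
Thus $I_\theta(x)$ meets $I_\theta(y)$, which contradicts $|\theta(x)-\theta(y)|>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quasi}}\label{section:proof}
For nonempty $U,V\subset X$, choose $w\in U\cup V$ and put
\[
N(U,V)=\sum_{\Delta\in\mathcal{T}(w)}n_{\F(\Delta)}(U,V).
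\]
This does not depend on $w$.
Indeed, let $u\in U$ and $v\in V$, and let $\Delta\mapsto\Delta'$ be the bijection $\mathcal{T}(u)\to\mathcal{T}(v)$ of Lemma~\ref{lem:matching}.
A chart in a chain from $U$ to $V$ satisfies $\theta(v)-\theta(u)>7$, so its curve lies in $\F(\Delta)$ if and only if it lies in $\F(\Delta')$.
Hence $n_{\F(\Delta)}(U,V)=n_{\F(\Delta')}(U,V)$, and the choices $w=u$ and $w=v$ give the same sum.
By construction, $N(fU,fV)=N(U,V)$ for $f\in\M_g$.

Put $M=4g-4$ and $F(U,V)=N(U,V)-N(V,U)$.
Let $x,y,z\in X$.
Computing all three terms with $w=x$, we obtain from Lemmas~\ref{lem:tripod} and~\ref{lem:color} (b) that
\[
-2M\le N(x,y)-N(x,\{y,z\})-N(\{x,z\},y)\le M.
\]
Subtracting the same expression with $x$ and $y$ exchanged gives
\[
\bigl|F(x,y)-F(x,\{y,z\})+F(y,\{z,x\})\bigr|\le3M.
\]
When we sum over the cyclic permutations of $x,y,z$, the terms involving three laminations cancel. Thus
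\begin{equation}\label{eq:cocycle}
|F(x,y)+F(y,z)+F(z,x)|\le9M.
\end{equation}

Fix $x\in X$ and define
\[
\psi(f)=F(x,fx)=\sum_{\Delta\in\mathcal{T}(x)}\psi_{\F(\Delta)}(f).
\]
Applying \eqref{eq:cocycle} to $x$, $fx$ and $ff'x$ shows that $D(\psi)\le9M$.
Hence $D(\bar\psi)\le18M$ by Lemma~\ref{lem:qm}.
By Lemma~\ref{lem:values} (a), $\bar\psi(t_\gamma)=0$ unless $\gamma$ has type $h$.
By Lemma~\ref{lem:color} (c), the curve $s_h$ lies in $\F(\Delta)$ for at least $4h-2$ triangles $\Delta$.
So Lemma~\ref{lem:values} (a) and (b) give
\[
\bar\psi(t_{s_h})\ge\frac{4h-2}{7}.
\]
We define $\phi_h=\bar\psi/\bar\psi(t_{s_h})$.
All twists of type $h$ are conjugate, so (i) holds. Moreover,
\[
D(\phi_h)\le\frac{7\cdot18\,(4g-4)}{4h-2}=252\,\frac{g-1}{2h-1},
\]
which is (iii).

For (ii), write $f\in\M_h^1$ as $t_{s_h}^ku$ with $|\tw(u)|\le1$.
Since $t_{s_h}$ is central in $\M_h^1$, we have $\phi_h(f)-\tw(f)=\phi_h(u)-\tw(u)$.
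This is bounded independently of $f$, by Lemmas~\ref{lem:values} (c) and~\ref{lem:qm} (a).
A bounded homogeneous function vanishes, and the proof is complete.\qed

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The inequality follows from Theorems~\ref{thm:quasi} and~\ref{thm:Bavard}.
The matching upper bound is the argument of \cite{Kotschick}, which we recall.
Put $h'=\max\{h,3\}$.
The group $\M_{h'}^1$ is perfect, so $f$ is a product of some number $q$ of commutators in it.
The surface $\Sigma_g$ contains $\lfloor g/h'\rfloor$ disjoint copies of $W_{h'}$, and the product of the corresponding conjugates of $f$ is again a product of $q$ commutators.
By Lemma~\ref{lem:qm} (b) and Theorem~\ref{thm:Bavard}, $\scl_{\M_g}(f)\le q/\lfloor g/h'\rfloor$ for $g>h'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Szpiro}]
We may assume $k\ge1$.
The monodromies $f_1,\dots,f_k$ around the singular fibers are products of commuting twists, so $n_h=\sum\phi_h(f_i)$.
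Their product $f_1\cdots f_k$ is a product of $b$ commutators.
If $b\ge1$, Lemma~\ref{lem:qm} (b) gives $|n_h|\le(k-1)D(\phi_h)+(2b-1)D(\phi_h)$.
If $b=0$, then $f_k^{-1}=f_1\cdots f_{k-1}$, and so $|n_h|\le\max\{0,k-2\}D(\phi_h)$.
\end{proof}

\begin{remark}
On $\Hy_g$, the Meyer function gives a lower bound of the correct order for all $h$ at once.
No single quasimorphism can do this on $\M_g$, because every homogeneous $\phi$ satisfies
\[
\sum_{h=2}^{g-1}|\phi(t_{s_h})|\le2D(\phi).
\]
Indeed, by Baykur--Korkmaz--Monden \cite{BKM}, the $2n$-th power of a boundary twist of a surface of genus two is a product of $n+1$ commutators.
Apply this to the subsurfaces $W_h\setminus W_{h-2}$, where $W_0=\emptyset$.
For $h$ of a fixed parity they are disjoint, so $\prod_ht_{s_h}^{\pm1}$ has stable commutator length at most $1/2$ for every choice of signs.
The inequality now follows from Theorem~\ref{thm:Bavard}.
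\end{remark}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Let $\alpha$ be a separating curve, and let $G\subset\M_g$ be a subgroup containing $t_\alpha$ such that the orbit $\F=G\alpha$ is an intersecting family.
Then $n_\F$ is $G$-invariant.
The derivation of \eqref{eq:cocycle}, with $n_\F$ in place of $N$ and with $M=1$, shows that $\psi_\F$ is a quasimorphism on $G$ of defect at most $9$.
By Lemma~\ref{lem:values} (b), its homogenization is at least $1/7$ on $t_\alpha$.
Hence
\[
\scl_G(t_\alpha)\ge\frac{1/7}{2\cdot18}=\frac1{252}.
\]

In case (i), the orbit is an intersecting family by Lemma~\ref{lem:color} (a), since two disjoint subsurfaces of genus $g/2$ with connected boundary have isotopic boundaries.
In case (ii), let $W$ be a side of $\alpha$ of genus at most $g/2$, and suppose that $f\in G$ maps $\alpha$ to a different disjoint curve.
Then $W\cap f(W)=\emptyset$.
Choose curves $a,b\subset W$ with algebraic intersection number $a\cdot b=1$.
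We get $a\cdot f(b)=0$, which is impossible since $f$ acts trivially on homology modulo some $d\ge2$.

For the upper bound in (ii), take a side of $\alpha$ of genus $k\ge2$.
Its disk-pushing subgroup lies in the Torelli group.
This subgroup is the fundamental group of the unit tangent bundle of $\Sigma_k$, with fiber $t_\alpha^{\pm1}$ (see \cite{FM}).
The pullback of this bundle to an $n$-fold cover of $\Sigma_k$ has Euler number $n(2-2k)$ and base genus $n(k-1)+1$.
So $t_\alpha^{n(2k-2)}$ is a product of $n(k-1)+1$ commutators in $G$, and $\scl_G(t_\alpha)\le1/2$.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{section:upper}
Put $m=2g+2$.
Let $\phi$ be a homogeneous quasimorphism on $\Hy_g$ with defect $D$, regarded as a function on $\M_0^m$ as in Section~\ref{section:mcg}.
Put $p(k)=\phi(T_k)$ for $0\le k\le m$.
Then $p(0)=p(1)=0$ and $p(k)=p(m-k)$, and \eqref{eq:CMS} gives
\begin{equation}\label{eq:p2}
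|p(2)|\le\frac{2D}{m}.
\end{equation}
We will show that $p(2k)$ is close to $4p(k)$.
Together with the symmetry of $p$, this forces $p$ to be small.

A \emph{triple} will mean a triple of positive integers $(a,b,c)$ whose \emph{size} $a+b+c$ is at most $m$. Define
\[
\lambda(a,b,c)=p(a+b+c)+p(a)+p(b)+p(c)-p(a+b)-p(b+c)-p(c+a).
\]

\begin{lemma}\label{lem:disjoint}
Let $\tau_1,\dots,\tau_n$ be triples such that $\tau_i$ has size at most $m/(3i-2)$.
Then $\sum|\lambda(\tau_i)|\le D$.
\end{lemma}

\begin{proof}
A \emph{lantern} for $(a,b,c)$ is a four-holed sphere in $S^2$, disjoint from the marked points, whose complementary disks contain $a$, $b$, $c$ and $m-a-b-c$ marked points.
The complement of $i-1$ disjoint lanterns has $3i-2$ components, so one of them contains at least $m/(3i-2)$ marked points.
That component contains a lantern for $\tau_i$.
By induction, we obtain disjoint lanterns for $\tau_1,\dots,\tau_n$.

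In the $i$-th lantern, \eqref{eq:lantern} expresses $t_{\gamma_1}t_{\gamma_2}$ as a product of commuting twists and their inverses, and gives
\[
\phi(t_{\gamma_1}t_{\gamma_2})-\phi(t_{\gamma_1})-\phi(t_{\gamma_2})=\lambda(\tau_i).
\]
Taking $(u_i,v_i)=(t_{\gamma_1},t_{\gamma_2})$ or $(t_{\gamma_2}^{-1},t_{\gamma_1}^{-1})$, we get $\phi(u_iv_i)-\phi(u_i)-\phi(v_i)=|\lambda(\tau_i)|$.
Elements supported in different lanterns commute.
So for $u=\prod u_i$ and $v=\prod v_i$, we have
\[
\sum|\lambda(\tau_i)|=\phi(uv)-\phi(u)-\phi(v)\le D.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:packing}
Let $\Lambda$ be a positive integer.
Suppose that a finite list of triples has at most $\Lambda/s$ members of size at least $s$, for every $s>0$.
Then the sum of $|\lambda|$ over the list is at most $4\Lambda D/m$.
\end{lemma}

\begin{proof}
Repeat each member $m$ times, and sort the resulting list by decreasing size.
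Its $j$-th member has size at most $m\Lambda/j$.
Divide it into $4\Lambda$ sublists according to the residue of $j$ modulo $4\Lambda$.
The first member of a sublist has size at most $m$.
For $i\ge2$, the $i$-th member has $j>4\Lambda(i-1)$, so its size is at most $m/(4i-4)\le m/(3i-2)$.
By Lemma~\ref{lem:disjoint}, the sum of $|\lambda|$ over each sublist is at most $D$.
\end{proof}

\begin{lemma}\label{lem:doubling}
For $1\le k\le m/2$,
\[
|p(2k)-4p(k)|\le\frac{42kD}{m}.
\]
\end{lemma}

\begin{proof}
Put $E(n)=p(2n)-4p(n)$, so that $E(1)=p(2)$.
Expanding both sides shows that
\begin{equation}\label{eq:E}
E(a+b)-E(a)-E(b)=\lambda(a,a,2b)+2\lambda(a,b,b)
\end{equation}
whenever $a+b\le m/2$.
Form the binary tree whose root has label $k$, and in which a vertex with label $n\ge2$ has children with labels $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$.
It has $k$ leaves.
Summing \eqref{eq:E} over the internal vertices expresses $E(k)-kp(2)$ as the sum of $\lambda$ over a list of triples.
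A vertex with label $n$ contributes one triple of size $2n$ and two of size at most $3n/2$.

For an integer $r\ge2$, let $\nu(k)$ be the number of vertices with label at least $r$.
We claim that $\nu(k)\le2k/r-1$ if $k\ge r$.
If both children of the root have label at least $r$, this follows by induction.
If neither has, then $\nu(k)=1$.
If exactly one has, then $k=2r-1$ and $\nu(k)=2\le3-2/r$.
This proves the claim.
It follows that for every real $r>0$, at most $2k/r$ internal vertices have label at least $r$.

The number of triples of size at least $s$ in our list is therefore at most
\[
\frac{2k}{s/2}+2\cdot\frac{2k}{2s/3}=\frac{10k}{s}.
\]
Lemma~\ref{lem:packing} gives $|E(k)-kp(2)|\le40kD/m$, and we conclude by \eqref{eq:p2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mu$ be the maximum of $|p(k)|/k$ for $1\le k\le m/2$, and choose $k$ attaining it.
Since $p(2k)=p(m-2k)$, we have $|p(2k)|\le\mu\min\{2k,m-2k\}\le2k\mu$.
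By Lemma~\ref{lem:doubling},
\[
4k\mu\le2k\mu+\frac{42kD}{m},
\]
and so $\mu\le21D/m$.
Since $2h+1\le m/2$, we obtain
\[
|\phi(t_{s_h})|=2|p(2h+1)|\le2D\cdot\frac{21(2h+1)}{2g+2}.
\]
The theorem follows from Theorem~\ref{thm:Bavard}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bavard} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. (2) 37 (1991), 109--150.

\bibitem{BKM} R. \.I. Baykur, M. Korkmaz and N. Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. 365 (2013), 5999--6016.

\bibitem{Behrstock} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006), 1523--1578.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Stable commutator length on mapping class groups}, Ann. Inst. Fourier 66 (2016), 871--898.

\bibitem{BK} V. Braungardt and D. Kotschick, \emph{Clustering of critical points in Lefschetz fibrations and the symplectic Szpiro inequality}, Trans. Amer. Math. Soc. 355 (2003), 3217--3226.

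\bibitem{Brooks} R. Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. 97 (1981), 53--63.

\bibitem{Calegari} D. Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

\bibitem{CMS} D. Calegari, N. Monden and M. Sato, \emph{On stable commutator length in hyperelliptic mapping class groups}, Pacific J. Math. 272 (2014), 323--351.

\bibitem{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{EK} H. Endo and D. Kotschick, \emph{Bounded cohomology and non-uniform perfection of mapping class groups}, Invent. Math. 144 (2001), 169--175.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FFT} T. Fern\'os, M. Forester and J. Tao, \emph{Effective quasimorphisms on right-angled Artin groups}, Ann. Inst. Fourier 69 (2019).

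\bibitem{GGV} J. Gaster, J. E. Greene and N. G. Vlamis, \emph{Coloring curves on surfaces}, arXiv:1608.01589.

\bibitem{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017), 17--67.

\bibitem{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{Korkmaz} M. Korkmaz, \emph{Stable commutator length of a Dehn twist}, Michigan Math. J. 52 (2004), 23--31.

\bibitem{Kotschick} D. Kotschick, \emph{Stable length in stable groups}, Adv. Stud. Pure Math. 52 (2008), 401--413.

\bibitem{Mangahas} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. 19 (2010), 1468--1480.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

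\bibitem{Monden12} N. Monden, \emph{On upper bounds on stable commutator lengths in mapping class groups}, arXiv:1106.0422.

\bibitem{Monden18} N. Monden, \emph{Signatures of surface bundles and stable commutator lengths of Dehn twists}, arXiv:1804.01798.

\bibitem{MY} N. Monden and K. Yoshihara, \emph{On stable commutator lengths of Dehn twists along separating curves}, arXiv:1606.08643.

\bibitem{Moriwaki} A. Moriwaki, \emph{Relative Bogomolov's inequality and the cone of positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc. 11 (1998), 569--600.

\bibitem{PSZ} H. Petyt, D. Spriano and A. Zalloum, \emph{Hyperbolic models for CAT(0) spaces}, Adv. Math. 450 (2024).

\end{thebibliography}

\end{document}
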